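\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\scD}{\mathscr D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sfA}{\mathsf A}
\newcommand{\sfH}{\mathsf H}
\newcommand{\sfh}{\mathsf h}
\newcommand{\bt}{\mathbf t}
\newcommand{\rd}{\mathrm d}
\newcommand{\ro}{\mathrm o}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\dom}{dom}
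\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title[The Dirac operator in a thin shell]{Complete and uniform spectral asymptotics of the Dirac operator in a thin shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Dirac operator with infinite mass boundary conditions in the $\eps$-neighbourhood of a smooth closed hypersurface of $\RR^n$. In every dimension, we show that each positive and each negative eigenvalue has a complete asymptotic expansion in powers of $\eps$. The two halves of the spectrum are governed by two Schr\"odinger operators, and in every dimension divisible by four we construct a hypersurface for which the spectrum is not symmetric. We also obtain effective operators of arbitrary accuracy, with error bounds that hold for all eigenvalues and all real masses at once.
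\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Motivations and state of the art}
A quantum particle confined near a hypersurface is sensitive to its curvature. For the Dirichlet Laplacian in a shell of width $2\eps$, the limit $\eps\to0$ is described by a Schr\"odinger operator with a geometric potential, see \cite{KRT}. For operators of Laplace type, effective operators are available to every order \cite{LT,HL}.

Less is known for the Dirac operator with infinite mass (MIT bag) boundary conditions, which models graphene samples and confined quarks. Planar waveguides were treated in \cite{BBKO,BKO}, and neighbourhoods of closed plane curves in \cite{Ke}. The planar eigenvalue asymptotics were recovered in \cite{LOR} by a microlocal Grushin reduction, with remainder $o(\eps)$ for a fixed eigenvalue and a fixed mass. In arbitrary dimension, the best result we know is that of Lotoreichik and Ourmi\`eres-Bonafos \cite{LO}, recalled in \eqref{eq:LO} below. It concerns the \emph{square} of the operator. When $n\notin4\ZZ$, charge conjugation makes the spectrum symmetric \cite[Prop.~A.2]{MOP}, so the square determines the eigenvalues. When $n\in4\ZZ$, both the asymptotics of the signed eigenvalues and the question of symmetry were left open in \cite{LO}.

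We settle these two questions and extend the expansion to all orders. We also give estimates in which neither the mass nor the index of the eigenvalue is fixed.

\subsection{The Dirac operator in a thin shell}
Let $\Sigma\subset\RR^n$, $n\ge2$, be a smooth closed connected hypersurface with outer unit normal $\nu$ and shape operator $S=\rd\nu$. Put $|S|^2=\tr S^2$, $H_1=\tr S$ and $H_2=\frac12(H_1^2-|S|^2)$. We write $(e_j)$ for a local orthonormal frame of $T\Sigma$. For small $\eps>0$, the shell is $\Omega_\eps=\{s+r\nu(s):s\in\Sigma,\ |r|<\eps\}$.

Let $\alpha_1,\dots,\alpha_{n+1}$ be anticommuting Hermitian involutions of $\CC^N$, where $N=2^{\lfloor(n+1)/2\rfloor}$. Set
\[
\Gamma(x)=\sum_{j=1}^nx_j\alpha_j,\qquad \gamma=\Gamma(\nu),\qquad \Sp^\pm=\ker(\alpha_{n+1}\mp1).
\]
For $m\in\RR$ we study the self-adjoint operator
\[
\scD=-i\sum_{j=1}^n\alpha_j\partial_j+m\alpha_{n+1},\qquad
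\dom\scD=\{u\in H^1(\Omega_\eps,\CC^N):-i\alpha_{n+1}\Gamma(\nu_\eps)u=u\text{ on }\partial\Omega_\eps\},
\]
where $\nu_\eps$ is the outer unit normal of $\Omega_\eps$.

For $\delta\in\RR$, let $\ell_1(\delta)<\ell_2(\delta)<\cdots$ be the eigenvalues of $-\partial_t^2$ on $(-1,1)$ with the conditions $v(-1)=0$ and $v'(1)+\delta v(1)=0$. The transverse energies are $E_k(\delta)=(\delta^2+\ell_k(\delta))^{1/2}>0$, and we put
\[
M_k=\eps^{-1}E_k(\eps m),\qquad M=M_1,\qquad b=E_1'(\eps m)\in(0,1).
\]
For $\beta\in\RR$, let $\Upsilon_\beta$ be the operator in $L^2(\Sigma,\CC^N)$ defined by the form
\begin{equation}\label{eq:ups}
\int_\Sigma\Big\{\sum_j\Big|\partial_{e_j}f-\frac{1-\beta}2\,\Gamma(Se_j)\gamma f\Big|^2+\Big(\frac{H_2}2-\frac{\beta^2}4|S|^2\Big)|f|^2\Big\},\qquad f\in H^1(\Sigma,\CC^N).
\end{equation}
It commutes with $\alpha_{n+1}$, so it splits as $\Upsilon_\beta^+\oplus\Upsilon_\beta^-$, with $\Upsilon_\beta^\pm$ acting in $L^2(\Sigma,\Sp^\pm)$. We drop the subscript when $\beta=E_1'(0)=2/\pi$. The $p$-th eigenvalue of a semibounded operator, counted with multiplicity, is denoted by $\mu_p$. The main theorem of \cite{LO} states that, for fixed $m\ge0$ and $p\in\NN$,
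\begin{equation}\label{eq:LO}
\mu_p(\scD^2)=\frac{\pi^2}{16\eps^2}+\frac m\eps+\Big(1-\frac4{\pi^2}\Big)m^2+\mu_p(\Upsilon)+\cO(\eps).
\end{equation}

We list the eigenvalues $\lambda_p$ of $\scD$, and of the effective Dirac operators below, in non-decreasing order with multiplicity, using the labels $p\in\ZZ\setminus\{0\}$. If $M\ge1$, then $0$ is not an eigenvalue and we take $\lambda_{-1}<0<\lambda_1$. This is the case for small $\eps$ whenever $\eps m$ is bounded below. If $M<1$, the origin of the labels is fixed by continuity, as explained in \S\ref{sec:adm}.

\begin{thm}\label{thm:exp}
Let $n\ge2$ and fix $m\in\RR$.
\begin{enumerate}
\item For each $p\in\NN$ there are real numbers $a^\pm_{p,j}$ such that, for every $J\in\NN$,
\[
\pm\lambda_{\pm p}(\scD)=\frac\pi{4\eps}+\frac2\pi m+\sum_{j=1}^Ja^\pm_{p,j}\,\eps^j+\cO(\eps^{J+1}),\qquad
a^\pm_{p,1}=\frac2\pi\mu_p(\Upsilon^\pm)+\Big(\frac2\pi-\frac{16}{\pi^3}\Big)m^2.
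\]
If $m=0$, then $a^\pm_{p,j}=0$ for all even $j$.
\item There are isometries $I_\pm:L^2(\Sigma,\Sp^\pm)\to L^2(\Omega_\eps,\CC^N)$, given by the lowest transverse modes, such that for each $z\in\CC\setminus\RR$,
\[
\big\|\big(2M(\pm\scD-M)-z\big)^{-1}-I_\pm(\Upsilon^\pm-z)^{-1}I_\pm^*\big\|=\cO(\eps).
\]
\end{enumerate}
\end{thm}

The eigenvalue $\mu_p(\Upsilon^\pm)$ may be multiple. The next result shows that the distinction between $\Upsilon^+$ and $\Upsilon^-$ is needed.

\begin{thm}\label{thm:asym}
For every $n\in4\NN$ there is a hypersurface $\Sigma\subset\RR^n$ with $\mu_1(\Upsilon^+)\ne\mu_1(\Upsilon^-)$. For this hypersurface and every fixed $m$,
\[
\lambda_1(\scD)+\lambda_{-1}(\scD)=c\,\eps+\cO(\eps^2),\qquad c\ne0.
\]
\end{thm}

Thus the spectrum is symmetric for all thin shells in $\RR^n$ if and only if $n\notin4\ZZ$.

To state the uniform estimates, put $\cJ_r=\det(1+rS)$ and, for small $|r|$,
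\begin{equation}\label{eq:A}
\sfA(r)=\frac12\tr\big(S(1+rS)^{-1}\big)-\cJ_r^{1/2}\,\gamma\sum_j\Gamma\big((1+rS)^{-1}e_j\big)\,\partial_{e_j}\,\cJ_r^{-1/2}.
\end{equation}
This is the extrinsic Dirac operator of the parallel hypersurface at distance $r$, transported to $\Sigma$. It commutes with $\alpha_{n+1}$. Let $A(r)$ be its restriction to $\Sp^+$-valued functions, and let $\sfA_j$ and $A_j$ be the Taylor coefficients of these families at $r=0$. Define
\[
\scD^{\eff}=\bigoplus_{k\ge1}\begin{pmatrix}M_k+\eps c_kA_1&A_0\\A_0&-M_k+\eps c_kA_1\end{pmatrix},\qquad c_k=\frac{E_k'(\eps m)}{2E_k(\eps m)},
\]
and put $\Lambda_p=1+|\lambda_p(\scD)^2-M^2|$. We shall see that $\Lambda_p\le C|p|^{2/(n-1)}$ uniformly in $\eps$ and $m$.

\begin{thm}\label{thm:unif}
There are $\eps_0,c_0,C>0$, depending only on $\Sigma$, such that the following holds for all $\eps<\eps_0$ and all $m\in\RR$.
\begin{enumerate}
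\item For every $p\in\ZZ\setminus\{0\}$,
\[
|\lambda_p(\scD)-\lambda_p(\scD^{\eff})|\le C\,\frac{\eps^2\Lambda_p(1+\eps^2\Lambda_p)}{1+|\lambda_p(\scD)|}.
\]
\item If $p\in\NN$ and $q:=p^{1/(n-1)}\le c_0/\eps$, then
\[
\big|\lambda_{\pm p}(\scD)^2-M^2-\mu_p(\Upsilon_b^\pm)\big|\le C\Big(\eps^2q^2+\frac{\eps q^3}{1+M}\Big).
\]
\end{enumerate}
Now let $J\in\NN$, and allow $\eps_0$ and $C$ to depend on $J$.
\begin{enumerate}\setcounter{enumi}{2}
\item There are finitely many integers $j_i\ge2$, differential operators $B_i$ on $\Sigma$ of order less than $j_i$, and $2\times2$ matrices $g_{i,k}(\delta)$, bounded uniformly in $k$ and $\delta$, with the following property. For some $\theta,l>0$, the operator
\[
\scD^J=\bigoplus_{k\ge1}\bigg[\begin{pmatrix}M_k&A_0\\A_0&-M_k\end{pmatrix}+\sum_i\eps^{j_i-1}g_{i,k}(\eps m)\otimes\chi B_i\chi\bigg],\qquad \chi=\mathbf 1_{[1,\eps^{-1-\theta}]}\big(\sqrt{1+A_0^2}\,\big),
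\]
is self-adjoint, and for every $p\in\ZZ\setminus\{0\}$,
\[
|\lambda_p(\scD)-\lambda_p(\scD^J)|\le C\eps^J(1+\eps^2\Lambda_p)^l.
\]
The data $j_i$, $B_i$, $\theta$ and $l$ do not depend on $\eps$, $m$ or $k$.
\end{enumerate}
\end{thm}

For fixed $m$ and $p$, Point (2) improves the remainder $\cO(\eps)$ of \eqref{eq:LO} to $\cO(\eps^2)$, and Point (1) has remainder $\cO(\eps^3)$. Both are optimal (Remark~\ref{rem:sharp}). Point (3) has accuracy $\cO(\eps^J)$ throughout any window $|\lambda^2-M^2|\le C\eps^{-2}$, which may meet any fixed number of transverse bands.

Point (2) also connects known regimes. As $\eps m\to+\infty$ we have $b\to1$, and $\Upsilon_1=-\Delta_\Sigma+H_2-H_1^2/4$ is the effective operator of the Dirichlet Laplacian \cite{KRT}. As $\eps m\to-\infty$ we have $b\to0$, and $\Upsilon_0=\sfA_0^2$ is the square of the Dirac operator of $\Sigma$, which appears in the large mass limit of \cite{MOP}. In that regime the first block of $\scD^{\eff}$ describes two boundary fermions coupled by the mass $M$, as in the domain wall construction of \cite{Sh}. We make no claim about convergence of the series in Theorem~\ref{thm:exp}, nor about genericity in Theorem~\ref{thm:asym}.

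The proofs start by writing $\scD$ as a one-dimensional Dirac operator with coefficient $A(r)$ and a fixed boundary condition. For $n=2$ such a normal form was obtained in \cite{BBKO}. We then deform this operator into the effective one. Along the deformation, the derivative of the operator is a commutator up to a small error, so the eigenvalues hardly move. The order by order removal of interband terms follows the usual scheme of adiabatic perturbation theory \cite{Te,LT}. Theorem~\ref{thm:exp} is obtained from quasimodes, and Theorem~\ref{thm:asym} from the holonomy of the connection in \eqref{eq:ups} along a thin tube.

\subsection{Organization of the paper}
Section~\ref{sec:prel} contains the normal form and the properties of the transverse operator. Theorem~\ref{thm:unif} is proved in Section~\ref{sec:unif} and is used in Section~\ref{sec:exp} to prove Theorem~\ref{thm:exp}. Theorem~\ref{thm:asym} is proved in Section~\ref{sec:asym}.

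\section{Preliminaries}\label{sec:prel}
We write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices and $\{\cdot,\cdot\}$ for the anticommutator.

\subsection{Tubular coordinates}
Let $\mathfrak h=L^2((-1,1),\CC^2)$. With $\delta=\eps m$, the transverse operator in $\mathfrak h$ is
\[
T=-i\sigma_1\partial_t+\delta\sigma_3,\qquad \dom T=\{u\in H^1((-1,1),\CC^2):\sigma_2u(\pm1)=\pm u(\pm1)\}.
\]

\begin{prop}\label{prop:normal}
The operators $A(r)$ form a smooth family of formally symmetric first order differential operators, and $A_0^2$ has scalar principal symbol $|\xi|^2$. The operator $\scD$ is unitarily equivalent to
\[
D=\eps^{-1}T+\sigma_2A(\eps t)\qquad\text{in }\ \mathfrak h\otimes L^2(\Sigma,\Sp^+),
\]
defined on the $H^1$ functions which satisfy $\sigma_2u=\pm u$ at $t=\pm1$.
\end{prop}

\begin{proof}
At the point $s+r\nu(s)$ the gradient is $\nu\partial_r+\sum_j(1+rS)^{-1}e_j\,\partial_{e_j}$, and the volume element is $\cJ_r\,\rd s\,\rd r$. Since $\partial_r\log\cJ_r=\tr(S(1+rS)^{-1})$, the unitary map $u\mapsto\cJ_r^{1/2}u$ turns $\scD$ into
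\begin{equation}\label{eq:tub}
-i\gamma\big(\partial_r-\sfA(r)\big)+m\alpha_{n+1}.
\end{equation}
The matrix $\gamma$ anticommutes with $\Gamma(x)$ for tangent vectors $x$, and
\[
\sum_j\Gamma\big((1+rS)^{-1}e_j\big)\,(\partial_{e_j}\gamma)=\sum_j\Gamma\big((1+rS)^{-1}e_j\big)\Gamma(Se_j)=\tr\big(S(1+rS)^{-1}\big).
\]
Hence $\{\sfA(r),\gamma\}=0$. The operator \eqref{eq:tub} is formally symmetric, so $i\gamma\sfA(r)$ and $\sfA(r)$ are too. The principal symbol of $A_0^2$ is $(i\gamma\Gamma(\xi))^2=|\xi|^2$.

Since $\gamma$ exchanges $\Sp^+$ and $\Sp^-$, every spinor field can be written as $u_1+\gamma u_2$ with $u_1,u_2$ valued in $\Sp^+$. In terms of $(u_1,u_2)$,
\begin{equation}\label{eq:dict}
\gamma=\sigma_1,\qquad\alpha_{n+1}=\sigma_3,\qquad-i\alpha_{n+1}\gamma=\sigma_2,\qquad\sfA(r)=\sigma_3A(r).
\end{equation}
It remains to set $r=\eps t$.
\end{proof}

\subsection{The effective Schr\"odinger operators}

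\begin{lem}\label{lem:ups}
For all $\beta\in\RR$ we have $\Upsilon_\beta=\sfA_0^2+\beta\sfA_1$. Thus, under \eqref{eq:dict}, $\Upsilon_\beta^\pm=A_0^2\pm\beta A_1$.
\end{lem}

\begin{proof}
For $m=0$, the square of the differential expression \eqref{eq:tub} is $-\partial_r^2+\sfA(r)^2+\sfA'(r)$. It also equals $-\cJ_r^{1/2}\Delta_{\RR^n}\cJ_r^{-1/2}$. At $r=0$ this gives
\[
\sfA_0^2+\sfA_1=-\Delta_\Sigma+\partial_r^2\cJ_r^{1/2}\big|_{r=0}=-\Delta_\Sigma+H_2-\tfrac14H_1^2=\Upsilon_1.
\]
Put $\omega_j=\Gamma(Se_j)\gamma$. These matrices are skew-Hermitian and $\sum\omega_j^2=-|S|^2$. The identity $\Delta_\Sigma\nu=\nabla H_1-|S|^2\nu$ gives
\begin{equation}\label{eq:div}
\dv\omega=\Gamma(\Delta_\Sigma\nu)\gamma+|S|^2=\Gamma(\nabla H_1)\gamma.
\end{equation}
Differentiating \eqref{eq:A}, we get $-2\sfA_1=2\sum\omega_j\partial_{e_j}+\dv\omega+|S|^2$. With $a=\frac12(1-\beta)$, formula \eqref{eq:ups} yields
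\[
\Upsilon_\beta-\Upsilon_1=a\Big(2\sum_j\omega_j\partial_{e_j}+\dv\omega\Big)+\Big(a^2+\frac{1-\beta^2}4\Big)|S|^2=-2a\sfA_1=(\beta-1)\sfA_1.\qedhere
\]
\end{proof}

Conjugation by $\sigma_2$ changes $D$ into $-\big(\eps^{-1}T-\sigma_2A(\eps t)\big)$. The proofs of Theorems~\ref{thm:exp} and~\ref{thm:unif} use only the properties of $A(r)$ listed in Proposition~\ref{prop:normal}, and $-A(r)$ has the same properties. \emph{Statements involving the sign $\pm$ therefore need to be proved only for the sign $+$.}

\subsection{The transverse Dirac operator}
Put $Z=t\sigma_2$ and $(Pu)(t)=\sigma_3u(-t)$. A direct computation shows that $t^j\sigma_2$ preserves $\dom T$ and that
\begin{equation}\label{eq:anti}
\{T,t^j\sigma_2\}=jt^{j-1}\sigma_3\qquad(j\ge0).
\end{equation}
The involution $P$ commutes with $T$ and $\sigma_3$, and it anticommutes with $t$ and $\sigma_2$.

\begin{prop}\label{prop:T}
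For every $\delta\in\RR$, the operator $T$ is self-adjoint and its spectrum consists of the simple eigenvalues $\pm E_k$. Let $\varphi_k$ be a normalized eigenfunction for $E_k$, so that $\sigma_2\varphi_k$ is one for $-E_k$. Let $\Pi_k$ be the orthogonal projector onto their span.
\begin{enumerate}
\item $E_j^2-E_k^2\ge\frac12(j^2-k^2)$ for $j>k$.
\item $\Pi_kZ\Pi_k=c_k\Pi_k$ with $c_k=E_k'/(2E_k)\in[-1,1]$, and $\Pi_k\,t\sigma_3\,\Pi_k=0$.
\item $P\varphi_1=\varphi_1$ and $0<E_1'<1$. Moreover $E_1'\to1$ as $\delta\to+\infty$, and $E_1,E_1'\to0$ as $\delta\to-\infty$.
\item $E_1(\delta)=\frac\pi4+\frac2\pi\delta+\big(\frac2\pi-\frac{16}{\pi^3}\big)\delta^2+\cO(\delta^3)$ as $\delta\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
In the basis $2^{-1/2}(1,\pm i)$ of $\CC^2$ we have
\[
\sigma_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\sigma_3=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}0&\mathsf d^*\\\mathsf d&0\end{pmatrix},
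\]
where $\mathsf d=\partial_t+\delta$ with the condition $v(-1)=0$. The operator $\mathsf d$ is invertible, and $\mathsf d^*\mathsf d$ has the simple eigenvalues $E_k^2$. Let $v_k$ be its real normalized eigenfunctions. The reflection $t\mapsto-t$ exchanges $\mathsf d$ and $\mathsf d^*$, so $w_k:=E_k^{-1}\mathsf dv_k$ satisfies $w_k(t)=\pm v_k(-t)$. We take $\varphi_k=2^{-1/2}(v_k,w_k)$.

(1) Each $\ell_k$ is non-decreasing in $\delta$, and $\ell_k(0)=\frac{\pi^2}4(k-\frac12)^2$. Comparison with the Dirichlet problem gives $\ell_k\le\frac{\pi^2}4k^2\le\ell_{k+1}$. Hence $\frac4{\pi^2}(\ell_j-\ell_k)$ is at least $(j-\frac12)^2-k^2$ if $\delta\ge0$, and at least $(j-1)^2-(k-\frac12)^2$ if $\delta\le0$. Both numbers are at least $\frac14(j^2-k^2)$.

(2) Use the basis $(v_k,0)$, $(0,w_k)$ of the range of $\Pi_k$. Since $w_k^2(t)=v_k^2(-t)$, the compressions of $Z$ and of $t^2$ are scalar. The first one equals $c_k:=\int tv_k^2$. By \eqref{eq:anti} and the Hellmann--Feynman formula, $2E_kc_k=\langle\sigma_3\varphi_k,\varphi_k\rangle=E_k'$. The compression of $t^2\sigma_2$ is a multiple of $\sigma_2$, so it anticommutes with $T$. By \eqref{eq:anti}, the compression of $t\sigma_3$ vanishes.

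(3) Take $v_1>0$ on $(-1,1]$. Then $w_1(-1)=v_1'(-1)/E_1>0$, so $w_1(t)=v_1(-t)$. This gives $P\varphi_1=\varphi_1$ and $E_1'=\int v_1(t)v_1(-t)\,\rd t\in(0,1)$. As $\delta\to+\infty$ we have $E_1'\ge\delta/E_1\to1$. As $\delta\to-\infty$, the trial function $e^{-\delta t}-e^{\delta}$ shows that $E_1\to0$, and $E_1'=2c_1E_1$.

(4) This follows by expanding the root $\kappa=\sqrt{\ell_1}$ of $\kappa\cos2\kappa+\delta\sin2\kappa=0$ near $\pi/4$, as in \cite[\S2.3]{LO}.
\end{proof}

For a bounded operator $G$ in $\mathfrak h$ we set
\[
G_\rd=\sum_k\Pi_kG\Pi_k,\qquad G_\ro=G-G_\rd,\qquad G^\sharp=\sum_{j\ne k}\frac{\Pi_jG\Pi_k}{E_j^2-E_k^2}.
\]
Point (1) and the Schur test give, with an absolute constant $C$,
\begin{equation}\label{eq:sharp}
\|G^\sharp\|\le C\|G\|,\qquad[T^2,G^\sharp]=G_\ro,\qquad(G^\sharp)^*=-(G^*)^\sharp.
\end{equation}

\section{Uniform estimates}\label{sec:unif}
In this section, all constants and all thresholds for $\eps$ are independent of $m$ and $p$.

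\subsection{Admissible perturbations}\label{sec:adm}
Put
\[
D_0=\eps^{-1}T+\sigma_2A_0,\qquad L=(1+A_0^2)^{1/2},\qquad K=\eps^{-2}(T^2-E_1^2)\ge0,\qquad\|u\|_i=\|L^iu\|.
\]
Diagonalizing $T$ and $A_0$, we see that $D_0$ is self-adjoint on $\dom T\cap\dom L=\dom D$ and that
\[
D_0^2=\eps^{-2}T^2+A_0^2=M^2-1+K+L^2.
\]
Its eigenvalues are $\pm(M_k^2+\mu_j(A_0^2))^{1/2}$, and we label them so that $\lambda_{-1}<0<\lambda_1$.

We write $R=\cO_d(\eta)$ if $\|Ru\|_i\le C_i\eta\|u\|_{i+d}$ for all integers $i\ge0$. By ellipticity of $A_0$, a differential operator of order $d$ on $\Sigma$ is $\cO_d(1)$. We call a symmetric operator $W$ \emph{admissible} if it maps $\dom D_0^2$ into $\dom T$ and
\[
W=\cO_1(\eps^{1/2}),\qquad\widehat W:=\eps^{-1}\{T,W\}=\cO_1(1)+\cO_2(\eps^{1/2}).
\]
The admissible operators with given constants form a convex set. We put $D_W=D_0+W$. The two main examples are
\begin{equation}\label{eq:ex}
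\begin{aligned}
W_\sh&=\sigma_2\big(A(\eps t)-A_0\big),&\widehat W_\sh&=\sigma_3A'(\eps t),\\
W_\eff&=\eps Z_\rd A_1,&\widehat W_\eff&=(\sigma_3)_\rd A_1.
\end{aligned}
\end{equation}
They satisfy the stronger bounds $W=\cO_1(\eps)$ and $\widehat W=\cO_1(1)$. The first gives $D_W=D$. In the basis $(\varphi_k,\sigma_2\varphi_k)_{k\ge1}$, the second gives $D_W=\scD^{\eff}$.

\begin{lem}\label{lem:apriori}
Fix $i_0\in\NN$. For small $\eps$ and admissible $W$, the operator $D_W$ is self-adjoint on $\dom D_0$ with compact resolvent, and
\[
D_W^2=D_0^2+V,\qquad V=\widehat W+\{\sigma_2A_0,W\}+W^2,\qquad\dom D_W^2=\dom D_0^2.
\]
If $D_Wu=\lambda u$ with $\|u\|=1$, and $\Lambda(\lambda):=1+|\lambda^2-M^2|$, then
\begin{equation}\label{eq:apriori}
\|Ku\|\le C\Lambda(\lambda),\qquad\|u\|_i\le C\Lambda(\lambda)^{i/2}\quad(i\le i_0).
\end{equation}
\end{lem}

\begin{proof}
Since $\|u\|_1\le\|D_0u\|+\|u\|$, the first assertion follows from the Kato--Rellich theorem. Put $\mathsf K=K+L^2+\kappa$ with $\kappa>0$. We have $V=\cO_1(1)+\cO_2(\eps^{1/2})$, so the norm of $V\mathsf K^{-1}$ for $\|\cdot\|_i$ is at most $C_i(\kappa^{-1/2}+\eps^{1/2})$. Fix $\kappa$ large and take $\eps$ small, so that this norm is at most $\frac12$ for all $i\le i_0$. Then $D_0^2+V$ is self-adjoint on $\dom D_0^2$. It is a restriction of $D_W^2$, so the two operators coincide.

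The eigenvalue equation gives $(1+V\mathsf K^{-1})\mathsf Ku=(\kappa+1+\lambda^2-M^2)u$. By the Neumann series,
\[
\|Ku\|_i+\|u\|_{i+2}\le2\|\mathsf Ku\|_i\le C\Lambda(\lambda)\|u\|_i.
\]
Iteration and interpolation give \eqref{eq:apriori}.
\end{proof}

Let $\tau\mapsto W_\tau$ be a polynomial path of admissible operators. Then $D_{W_\tau}$ is a self-adjoint holomorphic family of type (A) with compact resolvent. By \cite[Ch.~VII, Thm.~3.9]{Ka}, its eigenvalues and a basis of eigenfunctions can be chosen analytic in $\tau$. The ordered eigenvalues are therefore continuous and piecewise analytic.

We define $\lambda_p(W)$ by continuing $\lambda_p(D_0)$ along the segment from $0$ to $W$. Any other piecewise polynomial admissible path gives the same label. Indeed, it is homotopic to the segment within a finite-dimensional convex set, on which the resolvent is norm continuous. If $M\ge1$, then $\|Wu\|\le\frac12\|D_0u\|$ for small $\eps$. In that case no eigenvalue crosses $0$, and $\lambda_{-1}(W)<0<\lambda_1(W)$.

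Along a path, with $u$ a normalized eigenfunction, the Hellmann--Feynman formula gives
\begin{equation}\label{eq:HF}
\dot\lambda=\langle\dot Wu,u\rangle,\qquad\frac{\rd}{\rd\tau}\lambda^2=\langle\dot Vu,u\rangle,\qquad\dot V=\eps^{-1}\{T,\dot W\}+\{\sigma_2A_0+W,\dot W\}.
\end{equation}
On the segment from $0$ to $W$, \eqref{eq:apriori} gives $|\frac{\rd}{\rd\tau}\lambda^2|\le C\Lambda(\lambda)$. By Gronwall's lemma, $\Lambda(\lambda_p(W))$ is comparable with $\Lambda(\lambda_p(0))$, which is at most $1+\mu_{|p|}(A_0^2)$. Using Weyl's law, we obtain for every admissible $W$
\begin{equation}\label{eq:comp}
C^{-1}\Lambda_p\le\Lambda(\lambda_p(W))\le C\Lambda_p,\qquad\Lambda_p\le C|p|^{2/(n-1)}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:unif}\,(1)}
The following lemma shows that interband terms have small expectation.

\begin{lem}\label{lem:virial}
Let $W$ lie on the segment from $W_\eff$ to $W_\sh$, and let $u$ and $\Lambda=\Lambda(\lambda)$ be as in Lemma~\ref{lem:apriori}. Let $G$ be a bounded operator in $\mathfrak h$ with $G_\rd=0$, and let $B$ be a fixed differential operator on $\Sigma$ of order $d\le2$. Then
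\[
|\langle GBu,u\rangle|\le C\|G\|\,\eps^2\Lambda^{d/2}\big(\Lambda^{1/2}+\eps\Lambda\big).
\]
\end{lem}

\begin{proof}
Put $Y=G^\sharp B$. By \eqref{eq:sharp},
\[
\langle Yu,D_0^2u\rangle-\langle D_0^2u,Y^*u\rangle=\eps^{-2}\langle GBu,u\rangle+\langle G^\sharp[A_0^2,B]u,u\rangle.
\]
This identity holds for finite sums of products of eigenfunctions of $T$ and $A_0$, and it extends to $\dom D_0^2\cap\dom L^3$ by density. Since $D_0^2u=\lambda^2u-Vu$, the left-hand side equals $\langle Vu,Y^*u\rangle-\langle Yu,Vu\rangle$. Here $V=\cO_1(1)+\cO_2(\eps)$, so $\|Vu\|\le C(\Lambda^{1/2}+\eps\Lambda)$. The commutator $[A_0^2,B]$ has order at most $d+1$, because $A_0^2$ has scalar principal symbol. We conclude by \eqref{eq:apriori}.
\end{proof}

Now follow $\lambda=\lambda_p(W_\tau)$ along the segment from $W_\eff$ to $W_\sh$. By \eqref{eq:ex}, and because $Z_\ro$ commutes with $\sigma_2$,
\begin{align*}
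\dot W&=\eps Z_\ro A_1+\cO_1(\eps^2),\\
\dot V&=(\sigma_3)_\ro A_1+2\eps\,t\sigma_3A_2+\eps\,\sigma_2Z_\ro\{A_0,A_1\}+\cO_2(\eps^2).
\end{align*}
The operators $Z_\ro$, $(\sigma_3)_\ro$, $\sigma_2Z_\ro$ and $t\sigma_3$ have zero diagonal part; for the last one this is Proposition~\ref{prop:T}\,(2). Lemma~\ref{lem:virial}, \eqref{eq:HF} and \eqref{eq:comp} give
\begin{equation}\label{eq:both}
|\dot\lambda|+\Big|\frac{\rd}{\rd\tau}\lambda^2\Big|\le C\eps^2\big(\Lambda_p^{1/2}+\eps\Lambda_p\big)^2\le C\eps^2\Lambda_p(1+\eps^2\Lambda_p).
\end{equation}
The function $\Phi(x)=x+\frac12x|x|$ satisfies $\Phi'(x)=1+|x|$ and $|\Phi(x)-\Phi(y)|\ge\frac14(1+|x|)|x-y|$. Integrating $\frac{\rd}{\rd\tau}\Phi(\lambda)$ proves Point (1).\qed

\subsection{Proof of Theorem~\ref{thm:unif}\,(2)}
Let $\eps q\le c_0$, with $c_0$ small. By \eqref{eq:comp}, $\Lambda(\lambda_j(W))\le Cq^2$ for $1\le j\le p$ and all admissible $W$. For $|\beta|\le2$, a normalized $p$-th eigenfunction $f$ of $A_0^2+\beta A_1$ satisfies $\|f\|_1\le Cq$. Hence
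\begin{equation}\label{eq:lip}
|\mu_p(\Upsilon_\beta^+)-\mu_p(\Upsilon_{\beta'}^+)|\le Cq\,|\beta-\beta'|\qquad(|\beta|,|\beta'|\le2).
\end{equation}
Recall also that $b=2\eps Mc_1$ and $M_2^2-M^2\ge\frac32\eps^{-2}$.

\emph{The case $M<1$.} On the segment from $0$ to $W_\sh$ we have $|\lambda_p|\le Cq$ and $|\dot\lambda_p|\le C\eps q$. Thus $\lambda_p(\scD)^2=\lambda_p(D_0)^2+\cO(\eps q^2)$. For small $c_0$ we have $\lambda_p(D_0)^2=M^2+\mu_p(\Upsilon_0^+)$. Since $b\le2\eps$, the claim follows from \eqref{eq:lip}.

\emph{The case $M\ge1$.} By \eqref{eq:both}, $\lambda_p(\scD)^2=\lambda_p(W_\eff)^2+\cO(\eps^2q^2)$. Let $\Pi^+$ be the projector onto $\varphi_1$, and put $W_+=\eps c_1\Pi^+A_1$. This operator is admissible, with $\widehat W_+=b\,\Pi^+A_1$.

On the segment from $W_\eff$ to $W_+$, the operator $D_W$ commutes with every $\Pi_k$. The bound on $\|Ku\|$ in \eqref{eq:apriori} shows that, for small $c_0$, all eigenfunctions for $\lambda_1,\dots,\lambda_p$ lie in the range of $\Pi_1$. Write the one for $\lambda=\lambda_p>0$ as $u=\varphi_1f+\sigma_2\varphi_1g$. Then
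\[
(\lambda+M)g=A_0f+(1-\tau)\eps c_1A_1g,\qquad\dot\lambda=-\eps c_1\langle A_1g,g\rangle.
\]
By \eqref{eq:apriori}, $\|g\|_i\le Cq^{i+1}/(\lambda+M)$ for $i=0,1$. Therefore $|\frac{\rd}{\rd\tau}\lambda^2|\le C\eps q^3/M$.

It remains to estimate $\lambda_p(W_+)$, which is the $p$-th positive eigenvalue of
\[
\begin{pmatrix}M+\eps c_1A_1&A_0\\A_0&-M\end{pmatrix}.
\]
Eliminating the second component, we see that the multiplicity of $x>0$ as an eigenvalue is the number of indices $j$ at which
\[
F_j(x):=\mu_j\Big(\frac{A_0^2}{x+M}+\eps c_1A_1\Big)+M-x
\]
vanishes. The function $F_j$ is continuous and strictly decreasing on $[0,\infty)$, it tends to $-\infty$, and $F_j\le F_{j+1}$. Moreover $F_1(0)>0$ for small $\eps$, because
\[
M^{-1}\|A_0f\|^2+M\|f\|^2\ge\|A_0f\|\,\|f\|+\tfrac12\|f\|^2.
\]
So $x=\lambda_p(W_+)$ is the unique zero of $F_p$. Equivalently,
\[
x^2=M^2+\mu_p(\Upsilon_\beta^+),\qquad\beta=\eps c_1(x+M)=b+\eps c_1(x-M).
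\]
Since $|x^2-M^2|\le Cq^2$, we have $|\beta-b|\le C\eps\min(q,q^2/M)$. In particular $|\beta|\le2$ for small $c_0$, and \eqref{eq:lip} completes the proof.\qed

\begin{rem}\label{rem:sharp}
Let $\Sigma$ be the unit sphere and $m=0$. Then $A(r)=(1+r)^{-1}A_0$, and the spectrum of $A_0$ is $\pm(\frac{n-1}2+\{0,1,\dots\})$. Let $\vartheta(y,\eps)$ be the eigenvalue near $\pi/4$ of $T+y(1+\eps t)^{-1}\sigma_2$. An eigenvalue $x$ of $A_0$ produces the eigenvalue $\eps^{-1}\vartheta(\eps x,\eps)$ of $\scD$ and the eigenvalue $(M^2+x^2)^{1/2}-\eps c_1x$ of $\scD^{\eff}$. For small $\eps$ these carry the same labels, because the numbers $x^2-2x/\pi$ are distinct. The function $\vartheta$ is analytic, and
\[
\partial_y\vartheta(0,\eps)=-c_1\eps-\eps^3\int_{-1}^1t^3v_1^2\,\rd t+\cO(\eps^5),\qquad v_1^2=\tfrac12\big(1+\sin\tfrac{\pi t}2\big).
\]
The integral is positive. So the coefficient of $\eps^3$ in the difference of the two eigenvalues is a polynomial in $x$ with a nonzero linear term, and it vanishes for only finitely many $x$. The same is true of the coefficient of $\eps^2$ in the difference estimated in Point (2).
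\end{rem}

\subsection{Proof of Theorem~\ref{thm:unif}\,(3)}
We first construct a formal path from the Taylor polynomial of $\eps D$ to a block diagonal operator. We then show that the eigenvalues are almost constant along it.

\emph{Step 1: operator classes.} Let $\mathfrak G_\pm$ be the set of families $G=G(\delta)$ of operators in $\mathfrak h$ such that $G$ and $G^*$ preserve $\dom T$, and both $G$ and $TG\mp GT$ are bounded uniformly in $\delta$. Then $\mathfrak G_\eta\mathfrak G_{\eta'}\subset\mathfrak G_{\eta\eta'}$, and $t^j\sigma_2\in\mathfrak G_-$ by \eqref{eq:anti}. Let $G\in\mathfrak G_-$. Comparing matrix elements in an eigenbasis of $T$, we find
\[
\{T,G_\rd\}=\{T,G\}_\rd,\qquad\{T,G^\sharp\}=\{T,G\}^\sharp,\qquad[T,\{T,G\}^\sharp]=G_\ro.
\]
By \eqref{eq:sharp}, it follows that $G_\rd,G^\sharp\in\mathfrak G_-$ and $\{T,G^\sharp\}\in\mathfrak G_+$.

For $w\ge1$, let $\cS_\pm^w$ be the space of finite sums of terms $\eps^jGB$, where $j\ge2$, $G\in\mathfrak G_\pm$, and $B$ is a differential operator on $\Sigma$ of order at most $j-w$, independent of $\eps$ and $\delta$. Then $\cS_\eta^w\cS_{\eta'}^{w'}\subset\cS_{\eta\eta'}^{w+w'}$. The operations $\rd$, $\ro$ and $\sharp$ act on the factor $G$.

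Put $\sfH=\eps D_0=T+\eps\sigma_2A_0$. If $R\in\cS_-^w$ is symmetric, then $X=\{\sfH,R^\sharp\}$ is a skew-symmetric element of $\cS_+^w$, and
\begin{equation}\label{eq:hom}
[\sfH,X]=[\sfH^2,R^\sharp]=R_\ro+\eps^2[A_0^2,R^\sharp]\in R_\ro+\cS_-^{w+1}.
\end{equation}
The last inclusion holds because $A_0^2$ has scalar principal symbol.

\emph{Step 2: the path.} Start from $Q_1=\sum_{j=2}^{J+1}\eps^jt^{j-1}\sigma_2A_{j-1}\in\cS_-^1$, so that $\eps W_\sh-Q_1=\cO_1(\eps^{J+2})$. Suppose that $Q_w\in\cS_-^1$ is symmetric and that $R=(Q_w)_\ro\in\cS_-^w$. Take $X$ as in Step 1, and define $Q(\tau)$ for $0\le\tau\le1$ by
\[
\sfH+Q(\tau)=\sum_{i=0}^J\frac{\tau^i}{i!}\ad_X^i(\sfH+Q_w).
\]
By \eqref{eq:hom}, the term of index $i\ge1$ is a symmetric element of $\cS_-^{iw}$. Also $Q_{w+1}:=Q(1)\in Q_w-R+\cS_-^{w+1}$, so that $(Q_{w+1})_\ro\in\cS_-^{w+1}$. Finally,
\begin{equation}\label{eq:flow}
\dot Q\in[X,\sfH+Q]+\cS_-^{J+1}.
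\end{equation}
After $J$ such steps, we join $Q_{J+1}$ to $Q_*=(Q_{J+1})_\rd$ by a segment, on which \eqref{eq:flow} holds with $X=0$.

\emph{Step 3: admissibility.} Let $d_*\ge1$ bound the orders of the finitely many differential operators used above, and put $\theta=1/(2d_*)$. We claim that $W=\eps^{-1}\chi Q\chi$ is admissible at every point of the path.

Consider a term $\eps^jGB$ of $Q$, with $B$ of order $d\le j-1$ and $j\ge2$. We have $L\le\eps^{-1-\theta}$ on the range of $\chi$. Hence the contribution $\eps^{j-1}G\chi B\chi$ to $W$ is $\cO_1(\eps^{1-\theta d})$. The contribution $\eps^{j-2}\{T,G\}\chi B\chi$ to $\widehat W$ is $\cO_1(1)$ if $d\le1$, and $\cO_2(\eps^{1-\theta d})$ if $d\ge2$. This proves the claim. We define $\scD^J=D_0+\eps^{-1}\chi Q_*\chi$, which has the stated form.

\emph{Step 4: motion of the eigenvalues.} Let $u$ be a normalized eigenfunction for $\lambda=\lambda_p(W)$, with $W$ admissible, and put $\varrho=1+\eps^2\Lambda_p$. By \eqref{eq:apriori} and \eqref{eq:comp}, $\eps^i\|u\|_i\le C\varrho^{i/2}$ up to any fixed order $i$. Moreover,
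\[
\|(1-\chi)v\|_i\le\eps^{\theta r}\,\eps^r\|v\|_{i+r}.
\]
Choose an integer $r\ge(J+1)/\theta$. For every $Y\in\cS_\pm^w$ that occurs in Step 2 we obtain, with $l_0=(r+d_*)/2$,
\begin{equation}\label{eq:cut}
\|Yu\|\le C\eps^w\varrho^{l_0},\qquad\|(Y-\chi Y\chi)u\|\le\|(1-\chi)Yu\|+\|Y(1-\chi)u\|\le C\eps^{J+1}\varrho^{l_0}.
\end{equation}
On the segment from $W_\sh$ to $\eps^{-1}\chi Q_1\chi$, this and \eqref{eq:HF} give $\eps|\dot\lambda|\le C\eps^{J+1}\varrho^{l_0}$. On the rest of the path, \eqref{eq:flow} and \eqref{eq:cut} give
\[
\eps\dot\lambda=\langle\chi\dot Q\chi u,u\rangle=-2\re\langle(\sfH+Q)u,Xu\rangle+\cO(\eps^{J+1}\varrho^{l_0}).
\]
The commutator identity used here is justified by density, as in Lemma~\ref{lem:virial}. Now $(\sfH+Q)u=\eps\lambda u+(Q-\chi Q\chi)u$, and $\re\langle u,Xu\rangle=0$. Using \eqref{eq:cut} once more, we get $|\dot\lambda|\le C\eps^J\varrho^{2l_0}$. Integration along the path proves Point (3).\qed

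\section{Proof of Theorem~\ref{thm:exp}}\label{sec:exp}
The mass $m$ is now fixed. Write $E=E_1$ and $\iota f=\varphi_1\otimes f$, and let $\cR=(T-E)^{-1}(1-\iota\iota^*)$ be the reduced resolvent. We have
\begin{equation}\label{eq:R}
\iota^*\sigma_2\iota=\iota^*\sigma_3\sigma_2\iota=0,\qquad\iota^*Z\iota=c_1,\qquad\cR\sigma_2\iota=-\frac1{2E}\sigma_2\iota.
\end{equation}
The first two identities follow from $P\iota=\iota$.

\subsection{Complete expansions}
Let $e=\frac2\pi-\frac{16}{\pi^3}$ and $\mathcal L=\frac2\pi\Upsilon^++em^2$. Theorem~\ref{thm:unif}\,(2), \eqref{eq:lip} and Proposition~\ref{prop:T}\,(4) give, for each fixed $p$,
\begin{equation}\label{eq:first}
\eps\lambda_p(\scD)=\frac\pi4+\frac2\pi m\eps+\mu_p(\mathcal L)\eps^2+\cO(\eps^3).
\end{equation}
This identifies $a^+_{p,1}$. In the rest of this subsection, $T$, $E$, $\iota$ and $\cR$ are taken at $\delta=0$. We expand
\[
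\eps D\sim T+\sum_{j\ge1}\eps^j\sfh_j,\qquad\sfh_1=m\sigma_3+\sigma_2A_0,\qquad\sfh_j=t^{j-1}\sigma_2A_{j-1}\quad(j\ge2).
\]
Second order perturbation theory for $E_1(\delta)$ gives $\iota^*\sigma_3\iota=\frac2\pi$ and $\iota^*\sigma_3\cR\sigma_3\iota=-e$. With \eqref{eq:R} and Lemma~\ref{lem:ups}, this yields
\begin{equation}\label{eq:second}
\iota^*\sfh_1\iota=\frac2\pi m,\qquad\iota^*(\sfh_2-\sfh_1\cR\sfh_1)\iota=\frac{A_0^2}{2E}+c_1A_1+em^2=\mathcal L.
\end{equation}

\emph{Step 1: a formal invariant subspace.} Let $\mu$ be an eigenvalue of $\mathcal L$, with eigenspace $\cF$. We look for formal series $U=\sum\eps^jU_j$ and $\Theta=\sum\eps^j\Theta_j$ such that $\eps D\,U=U\Theta$. Here $\Theta_j$ acts in $\cF$, and $U_j$ maps $\cF$ to smooth functions on $\Sigma$ with values in $\dom T\otimes\Sp^+$. We prescribe
\[
\Theta_0=E,\qquad\Theta_1=\tfrac2\pi m,\qquad\Theta_2=\mu,\qquad U_0=\iota F_0,
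\]
where $F_0$ is the inclusion of $\cF$. For $j\ge1$ we require $F_j:=\iota^*U_j$ to take values in $\cF^\perp$. The equation at order $j$ is
\[
(T-E)U_j=\Psi_j:=\sum_{i=1}^j(U_{j-i}\Theta_i-\sfh_iU_{j-i}).
\]
It is equivalent to $\iota^*\Psi_j=0$ together with $U_j=\iota F_j+\cR\Psi_j$. By \eqref{eq:second}, $\iota^*\Psi_1=0$ and $\iota^*\Psi_2=(\mu-\mathcal L)F_0=0$. For $j\ge3$, substitute the expressions for $U_{j-1}$ and $U_{j-2}$ into $\Psi_j$. By \eqref{eq:second}, $F_{j-1}$ drops out of $\iota^*\Psi_j$, and
\[
\iota^*\Psi_j=(\mu-\mathcal L)F_{j-2}+F_0\Theta_j+N_j,
\]
where $N_j$ depends only on $F_0,\dots,F_{j-3}$ and $\Theta_0,\dots,\Theta_{j-1}$. In the equation $\iota^*\Psi_j=0$, the component in $\cF$ determines $\Theta_j$. The component in $\cF^\perp$ determines $F_{j-2}$, whose values are smooth by elliptic regularity. So $U$ and $\Theta$ exist and are unique.

Let $\mathsf G=U^*U=1+\cO(\eps)$, and put $\widetilde U=U\mathsf G^{-1/2}$ and $\widetilde\Theta=\mathsf G^{1/2}\Theta\mathsf G^{-1/2}$. Then $\widetilde U^*\widetilde U=1$ and $\eps D\,\widetilde U=\widetilde U\widetilde\Theta$ as formal series. In particular $\widetilde\Theta=\widetilde U^*\eps D\,\widetilde U$ has Hermitian coefficients. Its first three coefficients are the scalars $\Theta_0,\Theta_1,\Theta_2$.

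\emph{Step 2: the eigenvalues.} Let $U^J$ and $\Theta^J$ be the truncations of $\widetilde U$ and $\widetilde\Theta$ at order $J\ge4$. In operator norm,
\[
\eps D\,U^J-U^J\Theta^J=\cO(\eps^{J+1}),\qquad(U^J)^*U^J=1+\cO(\eps^{J+1}).
\]
Let $\Pi$ be the spectral projector of $\eps D$ for the eigenvalues $\eps\lambda_p$ with $\mu_p(\mathcal L)=\mu$. By \eqref{eq:first}, it has rank $\dim\cF$, and the rest of the spectrum of $\eps D$ lies at distance at least $c\eps^2$ from that of $\Theta^J$, for some $c>0$. Applying the first estimate to eigenvectors of $\Theta^J$, we get $(1-\Pi)U^J=\cO(\eps^{J-1})$.

So $\Pi U^J$ is within $\cO(\eps^{J-1})$ of a unitary map from $\cF$ onto the range of $\Pi$. By the min-max principle, these eigenvalues $\eps\lambda_p$ agree with the ordered eigenvalues of $\Theta^J$ up to $\cO(\eps^{J-1})$. The matrix $\Theta^J$ is a Hermitian polynomial in $\eps$. By Rellich's theorem \cite[Ch.~II, Thm.~6.1]{Ka}, its ordered eigenvalues are convergent power series for small $\eps\ge0$. As $J$ is arbitrary, the expansion follows.

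\emph{Step 3: parity.} Let $m=0$. Then $P\sfh_jP=(-1)^j\sfh_j$, so $PU(-\eps)$ and $\Theta(-\eps)$ solve the problem of Step 1. By uniqueness they equal $U(\eps)$ and $\Theta(\eps)$. Hence $\mathsf G$ and $\widetilde\Theta$ are even in $\eps$. Rellich's theorem in the variable $\eps^2$ shows that the expansion of $\eps\lambda_p$ contains only even powers. This proves Point (1).\qed

\subsection{Resolvent convergence}
We return to $\delta=\eps m$ and take $I_+=\iota$, up to the unitary map of Proposition~\ref{prop:normal}. Put
\[
\mathcal A=2M(D-M)=\frac{2E}{\eps^2}(T-E)+\frac{2E}\eps\sigma_2A_0+2EZA_1+\cO_1(\eps).
\]
Given $f\in L^2(\Sigma,\Sp^+)$, let $g=(\Upsilon_b^+-z)^{-1}f\in H^2$ and
\[
u=\iota g+\frac\eps{2E}\sigma_2\iota A_0g-\eps^2\cR Z\iota A_1g\in\dom D.
\]
By \eqref{eq:R} and $b=2Ec_1$, we have $\|(\mathcal A-z)u-\iota f\|\le C\eps\|g\|_2\le C\eps\|f\|$. Since $b=\frac2\pi+\cO(\eps)$, it follows that
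\[
(\mathcal A-z)^{-1}\iota=\iota(\Upsilon^+-z)^{-1}+\cO(\eps).
\]

Next let $v=(\mathcal A-\bar z)^{-1}h$ with $\|h\|=1$. Then $\|v\|\le C$ and $\|(D-M)v\|\le C\eps$, so $\|Dv\|^2-M^2\|v\|^2\le C$. The formula for $D_W^2$ in Lemma~\ref{lem:apriori}, read in the form sense, gives
\[
\|Dv\|^2-M^2\|v\|^2\ge\tfrac12\|v\|_1^2-C\|v\|^2.
\]
Hence $\|v\|_1\le C$, and $(T-E)v=\eps(D-M)v-\eps\sigma_2A(\eps t)v=\cO(\eps)$. Thus $(1-\iota\iota^*)v=\cO(\eps)$. Taking adjoints, we get $(\mathcal A-z)^{-1}(1-\iota\iota^*)=\cO(\eps)$, which proves Point (2).\qed

\section{Proof of Theorem~\ref{thm:asym}}\label{sec:asym}
By Theorem~\ref{thm:exp}, it suffices to find $\Sigma$ with $\mu_1(\Upsilon^+)\ne\mu_1(\Upsilon^-)$. In this section $b=2/\pi$, $a=\frac12(1-b)$, $n=2k$ with $k$ even, and $d=n-2$. In $\RR^n=\CC^k$ consider the embedded closed curve
\[
\mathfrak c(s)=C_\tau\,(e^{is},\tau e^{2is},\dots,\tau e^{iks}),\qquad s\in\RR/2\pi\ZZ.
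\]
The parameter $\tau>0$ will be chosen below, and $C_\tau$ makes $\bt=\mathfrak c'$ a unit vector. We have $\bt'=X\bt$, where $X$ is the real skew-symmetric map $(z_j)\mapsto(ijz_j)$. In particular $|\bt'|$ is constant. We take for $\Sigma$ the boundary of the $\rho$-neighbourhood of $\mathfrak c$, with $\rho$ small.

\subsection{Reduction to the curve}

\begin{lem}\label{lem:tube}
Let $\theta=a/(n-1)$, and let $\mathcal T^\pm=-\big(\partial_s+\theta\,\Gamma(\bt)\Gamma(\bt')\big)^2$ act in $L^2(\RR/2\pi\ZZ,\Sp^\pm)$. As $\rho\to0$,
\[
\mu_1(\Upsilon^+)-\mu_1(\Upsilon^-)\longrightarrow\mu_1(\mathcal T^+)-\mu_1(\mathcal T^-).
\]
\end{lem}

\begin{proof}
Parametrize $\Sigma$ by the unit normal bundle of $\mathfrak c$ through $\mathfrak c(s)+\rho\nu$. Let $\nabla$ and $\Delta$ act along its fibres, which are unit spheres of dimension $d$. Let $\partial_s$ be the derivative along parallel normal fields. With $y=\bt'\cdot\nu$ and $h=1-\rho y$, we have $\partial_s\nu=-y\bt$. The metric of $\Sigma$ is $h^2\rd s^2+\rho^2\rd\nu^2$, and its principal curvatures are $1/\rho$ ($d$ times) and $-y/h$. So the potential in \eqref{eq:ups} is
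\[
\frac{d(d-1)-b^2d}{4\rho^2}-\frac{d\,y}{2\rho h}-\frac{b^2y^2}{4h^2}.
\]
Substitute $f=(\rho^dh)^{-1/2}w$ and integrate by parts along the fibres. This produces the additional potential
\[
\frac1{\rho^2}\Big(\frac{\Delta h}{2h}-\frac{|\nabla h|^2}{4h^2}\Big)=\frac{d\,y}{2\rho h}-\frac{|\bt'|^2-y^2}{4h^2},
\]
so the terms of order $1/\rho$ cancel. In $L^2(\rd s\,\rd\nu)$, the form \eqref{eq:ups} becomes
\[
C_*\rho^{-2}\|w\|^2+\rho^{-2}\mathfrak q[w]+\mathfrak l[w]+\cO(\rho)\big(\|\partial_sw\|^2+\|w\|^2\big),
\]
where $C_*$ depends only on $n$, and
\begin{align*}
\mathfrak q[w]&=\|\nabla w\|^2-2a\re\sum_j\langle\partial_{e_j}w,\Gamma(e_j)\Gamma(\nu)w\rangle,\\
\mathfrak l[w]&=\|\partial_sw+ay\,\Gamma(\bt)\Gamma(\nu)w\|^2-\tfrac14\int\big(|\bt'|^2-(1-b^2)y^2\big)|w|^2.
\end{align*}
Here $(e_j)$ is an orthonormal frame of the fibre.

Let $\overline w(s)$ be the mean of $w$ over the fibre. By \eqref{eq:div} on the round sphere, the last occurrence of $w$ in $\mathfrak q[w]$ may be replaced by $w-\overline w$. The Poincar\'e inequality $\sqrt d\,\|w-\overline w\|\le\|\nabla w\|$ then gives
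\[
(1-2a)\|\nabla w\|^2\le\mathfrak q[w]\le(1+2a)\|\nabla w\|^2,\qquad 1-2a=b>0.
\]
It follows that $\mu_1(\Upsilon^\pm)-C_*\rho^{-2}$ converges to the lowest eigenvalue of $\mathfrak l$ on $\Sp^\pm$-valued functions of $s$ alone. For the upper bound, use these functions as trial functions. For the lower bound, note that normalized ground states are bounded in $H^1$ and satisfy $\|\nabla w\|\to0$, and pass to a weak limit.

The mean of $y\nu$ over a fibre is $\bt'/(n-1)$, and the mean of $y^2$ does not depend on $s$. On functions of $s$ alone, $\mathfrak l$ is therefore the form of $\mathcal T^\pm$ plus a constant, which is the same for both signs.
\end{proof}

\subsection{The spectrum on the curve}
For a real skew-symmetric matrix $Y$, let $\check Y$ be its spin lift, that is, the combination of the products $\alpha_i\alpha_j$, $i<j\le n$, with $[\check Y,\Gamma(x)]=\Gamma(Yx)$. Suppose that $Y$ has eigenvalues $\pm i\xi_1,\dots,\pm i\xi_k$. Then $\CC^N$ has a basis of eigenvectors of $\check Y$ indexed by $\varsigma\in\{\pm1\}^k$, with eigenvalues $\frac i2\sum\varsigma_j\xi_j$. Since $n$ is even, $\alpha_{n+1}$ is a multiple of $\alpha_1\cdots\alpha_n$. So it acts on this basis as $\prod_j\varsigma_j$, up to an overall sign.

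Let $\mathsf P$ be the orthogonal projector onto $\bt(0)$. The matrix $\frac12\Gamma(\bt'(0))\Gamma(\bt(0))$ is the spin lift of $X\mathsf P+\mathsf PX$, and $\mathsf PX\mathsf P=0$. Therefore the substitution $w=e^{s\check X}v$ turns $\mathcal T^+\oplus\mathcal T^-$ into
\[
-(\partial_s+\check Y)^2,\qquad Y=X-2\theta(X\mathsf P+\mathsf PX)=(1-2\theta\mathsf P)X(1-2\theta\mathsf P),
\]
with the condition $v(s+2\pi)=(-1)^{1+\dots+k}v(s)$. Write the eigenvalues of $Y$ as $\pm i(j-\eta_j)$, $1\le j\le k$, with moduli increasing in $j$. The eigenvalues of $\mathcal T^+\oplus\mathcal T^-$ are then
\begin{equation}\label{eq:circle}
\Big(l-\frac12\sum_{j=1}^k\varsigma_j\eta_j\Big)^2,\qquad l\in\ZZ,\quad\varsigma\in\{\pm1\}^k.
\end{equation}
The product $\prod_j\varsigma_j$ decides to which of the two operators such an eigenvalue belongs.

We claim that $\eta_j\ne0$ for every $j$ and every $\tau>0$. Otherwise $ij$ is an eigenvalue of the complexification of $Y$. Multiplying an eigenvector by $1-2\theta\mathsf P$, we find $x\ne0$ with
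\[
(X-ij)x=ij\kappa\,\mathsf Px,\qquad\kappa=(1-2\theta)^{-2}-1>0.
\]
The eigenvalue $ij$ of $X$ is simple. Its eigenvector $x_j$ is not orthogonal to $\bt(0)$, because $\bt(0)$ has a nonzero component in each coordinate plane. Taking the inner product with $x_j$ gives $\mathsf Px=0$. Then $x$ is a multiple of $x_j$, and $\mathsf Px=0$ forces $x=0$. This contradiction proves the claim.

As $\tau\to0$, the vector $\bt(0)$ tends to a vector of the first coordinate plane. Hence $\eta_1\to2\theta\in(0,1)$ and $\eta_j\to0$ for $j\ge2$. Fix $\tau>0$ so small that
\[
\sum_{j\ge2}|\eta_j|<\min(\eta_1,1-\eta_1).
\]
The smallest of the numbers \eqref{eq:circle} is then $\frac14\big(\eta_1-\sum_{j\ge2}|\eta_j|\big)^2$. Since no $\eta_j$ vanishes, it is attained only for $l=0$ and two opposite sign vectors $\pm\varsigma$. As $k$ is even, these two vectors have the same product. So the lowest eigenvalue belongs to exactly one of $\mathcal T^+$ and $\mathcal T^-$. By Lemma~\ref{lem:tube}, $\mu_1(\Upsilon^+)\ne\mu_1(\Upsilon^-)$ for all small $\rho$.\qed

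\end{document}
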